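\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thnonumber}{Theorem}
\newtheorem{claim}{Claim}
\newenvironment{clproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bv}{\bm{v}}
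\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigidity and Asymptotic Enumeration of MRD Codes]{Rigidity and Asymptotic Enumeration \\ of Nearly Square MRD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to first order in the exponent, the density of maximum rank distance (MRD) codes in a wide range of square and nearly square matrix spaces. Let $\mF$ be the family of all $mk$-dimensional subspaces of $\F_q^{n\times m}$, and let $\kappa=\min\{k,n-k\}$. We prove that if $n\le m\le(2-\eps)(n-\kappa)$, then at most $|\mF|^{o(1)}$ members of $\mF$ are MRD as $\kappa\to+\infty$, uniformly in $q$. This covers square matrices at every fixed rate other than $1/2$, where the published upper bounds have the form $|\mF|^{1-o(1)}$. The same estimate holds for codes that are linear over $\F_{q^m}$, or over any intermediate field. The constant $2$ cannot be increased, since for $m\ge 2n$ at least $|\mF|^{1/4-o(1)}$ members of $\mF$ are MRD. The proof shows that, in randomly chosen bases, an MRD code is determined by a vanishing fraction of its systematic generator matrix. As an application, we show that square MRD codes of fixed rate other than $1/2$ are sparse among maximal codes.
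\end{abstract}

\maketitle

\section*{Introduction}

A rank metric code is a linear space of $n\times m$ matrices over a finite field $\F_q$, where the distance between two matrices is the rank of their difference. Suppose that $n\le m$. A code with $q^{mk}$ elements has minimum distance at most $n-k+1$, and it is called \emph{maximum rank distance} (MRD) when equality holds. MRD codes exist for all parameters~\cite{del,gabid,roth}, and many further constructions have appeared since the work of Sheekey~\cite{sheekey}. It is natural to ask how many there are.

Byrne and Ravagnani~\cite{BR} studied this question through the \emph{density function}, which is the proportion of MRD codes among all codes of the same dimension. They proved that $\F_q$-linear MRD codes are not dense as $q\to+\infty$ or as $m\to+\infty$; see also the independent work of Antrobus and Gluesing-Luerssen~\cite{AGL}. By contrast, $\F_{q^m}$-linear MRD codes are dense as $m\to+\infty$ with $n$ fixed~\cite{NTRR,BR}. Gluesing-Luerssen~\cite{GL} then counted the $3\times3$ MRD codes, and Gruica and Ravagnani~\cite{GR} showed that the density of $\F_q$-linear MRD codes is
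\[
O\big(q^{-k(n-k)+1}\big)\quad\mbox{as } q\to+\infty .
\]
Lower bounds coming from semifields were given in~\cite{GRSZ}, where the true asymptotic behaviour of the density is posed as an open problem. Codes that are linear over an intermediate field were studied in~\cite{GHRW}, and limiting densities of general rank metric codes were recently obtained by geometric methods in~\cite{ADKL}.

These results do not give the order of magnitude of the exponent. The family $\mF$ of all $mk$-dimensional codes has about $q^{m^2k(n-k)}$ members, and the bound of~\cite{GR} lowers this exponent by less than $k(n-k)$. For large square matrices, the published results known to us allow the number of MRD codes to lie anywhere between $|\mF|^{o(1)}$ and $|\mF|^{1-o(1)}$. We show that the truth is at the lower end. Our main results are summarized below (see Theorem~\ref{main}, Corollary~\ref{cor:dens} and Proposition~\ref{prop:lower}).

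\begin{thnonumber}
Let $\mF$ be the family of $mk$-dimensional codes in $\F_q^{n\times m}$, let $\mF'$ be the subfamily of MRD codes, and suppose that $\kappa:=\min\{k,n-k\}\ge2$. For every $0<\eps\le1$ there is a constant $C_\eps$ such that, for all prime powers $q$,
\[
|\mF'|\le|\mF|^{\,C_\eps\,\kappa^{-1/3}\log\kappa}\qquad\mbox{whenever } n\le m\le(2-\eps)(n-\kappa).
\]
In this range the density of MRD codes is therefore $q^{-(1+o(1))\,m^2k(n-k)}$ as $\kappa\to+\infty$, uniformly in $q$. On the other hand,
\[
|\mF'|\ge|\mF|^{\,1/4-1/m^2}\qquad\mbox{whenever } m\ge2n.
\]
\end{thnonumber}

The upper bound applies to square matrices at every fixed rate $k/n\neq1/2$. When $\kappa\to+\infty$ and $\kappa=o(n)$, the two bounds locate a sharp threshold at $m=2n$. Since no assumption is made on $q$, the theorem also applies in the regime $q\to+\infty$ of~\cite{BR,GR}. For large $\kappa$ in the stated range, it replaces the exponent $k(n-k)-1$ by almost $m^2k(n-k)$, which is the largest value possible. The upper bound holds as well when $\mF$ and $\mF'$ are restricted to $\F_{q^m}$-linear codes, so it covers both classes of rank metric codes considered in~\cite{BR}. We obtain nothing for square matrices of rate $1/2$, or for small $\kappa$; see Remark~\ref{rem:open}.

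The bound follows from a rigidity property. We show that an MRD code can be recovered from a small part of its systematic generator matrix. The reason is that any other way of filling in the rest of the matrix turns some codeword of minimum rank into one of smaller rank. To find that codeword we prove that codewords of minimum rank take very many values, even if their kernels are confined to a small interval of the subspace lattice. This rests on an expansion theorem for arbitrary sets of linear maps (Theorem~\ref{th:exp}), which may be of independent interest.

The proofs are self-contained, but several ideas have earlier sources. Counting objects through short fingerprints goes back to Kleitman and Winston~\cite{KW}. It underlies the container method~\cite{BMS,ST}, which has been used to count arcs in spaces of fixed dimension~\cite{BRN,CLNZ,Nen}. Our diffuse families are a variant of the spread families of~\cite{ALWZ} and of the global sets of linear maps of~\cite{EKL}. Passing from a set to its intersection with a translate is a familiar step in additive combinatorics (see e.g.~\cite{KK}), and probing one source repeatedly with fresh random seeds is standard in randomness extraction~\cite{NZ}.

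\subsection*{Outline.} Section~\ref{sec:prel} fixes the notation. In Section~\ref{sec:diff} we introduce diffuse families and prove the expansion theorem. In Section~\ref{sec:minwt} we show that suitable sets of minimum-weight codewords of a nearly square MRD code are diffuse. Section~\ref{sec:main} combines these results to prove the upper bound. In Section~\ref{sec:thr} we establish the threshold at $m=2n$, and in Section~\ref{sec:max} we give an application to maximal codes.

\section{Rank-Metric Codes and Their Density Functions}\label{sec:prel}

We view codewords as linear maps, which allows us to treat matrix codes and vector codes together.

\begin{notation}
Throughout the paper $q$ is a prime power, $k,n,m$ are integers with $1\le k<n\le m$, and $\ell$ is a positive divisor of $m$. We let
\[
r:=n-k,\qquad \kappa:=\min\{k,r\},\qquad U:=\F_q^n,\qquad V:=\F_{q^m},\qquad F:=\F_{q^\ell},\qquad X:=\Hom_{\F_q}(U,V).
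\]
Subspaces, dimensions and duals are taken over $\F_q$ unless $F$ is mentioned. The symbol $\log$ denotes the logarithm to base $2$.
\end{notation}

\begin{definition}
A \textbf{code} is an $F$-linear subspace $\mC$ of $X$. Its \textbf{minimum distance} is the least rank of a non-zero element. We denote by $\mF$ the family of codes with $q^{mk}$ elements, and by $\mF'$ the subfamily of \textbf{MRD} codes, that is, of those in which every non-zero codeword $c$ satisfies $\dim\ker(c)\le k-1$. The \textbf{density} and the \textbf{growth exponent} of the MRD codes are
\[
\delta:=|\mF'|/|\mF|\qquad\mbox{and}\qquad\alpha:=\log|\mF'|\,/\log|\mF|.
\]
\end{definition}

For $\ell=1$ these are the matrix codes in $\F_q^{n\times m}$, and for $\ell=m$ they are the vector codes in $\F_{q^m}^n$. The constructions of~\cite{del,gabid} are $\F_{q^m}$-linear, so $\mF'$ is never empty and $0\le\alpha\le1$.

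Recall that $\prod_{i\ge1}(1-Q^{-i})>1/4$ for all $Q\ge2$. Hence the number of $b$-dimensional subspaces of $\F_Q^a$ lies between $Q^{b(a-b)}$ and $4Q^{b(a-b)}$. In particular,
\begin{equation}\label{eq:total}
q^{m^2kr/\ell}\le|\mF|\le4\,q^{m^2kr/\ell}.
\end{equation}
The next lemma follows by choosing basis vectors one at a time.

\begin{lemma}\label{lem:random}
In a space of dimension $a$, let $P$ be a fixed subspace of dimension $p$, and let $E$ be a uniformly random subspace of dimension $b$.
\begin{enumerate}
\item We have $\Pro[P\le E]\le q^{-p(a-b)}$ and $\Pro[E\le P]\le q^{-b(a-p)}$.
\item If $b+p\le a$, then more than a quarter of all $b$-tuples of vectors are linearly independent modulo $P$. In particular, $\Pro[E\cap P=\{0\}]>1/4$.
\end{enumerate}
\end{lemma}

We also need two standard properties of MRD codes, which go back to Delsarte~\cite{del}.

\begin{lemma}\label{lem:info}
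The following hold.
\begin{enumerate}
\item A code $\mC\in\mF$ is MRD if and only if the restriction map $\mC\to\Hom(A,V)$ is bijective for every $k$-dimensional subspace $A\le U$.
\item The numbers $|\mF|$ and $|\mF'|$ do not change when $k$ is replaced by $n-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $\mC$ is MRD exactly when all the restriction maps are injective, and both sides have $q^{mk}$ elements. This gives the first part. Equivalently, $\mC$ is a complement of $X_A:=\{c\in X\mid c(A)=0\}$ for every such $A$. Identify $X$ with $V^n$ and use the form $\mathrm{Tr}_{V/\F_q}(\sum_i x_iy_i)$. Taking orthogonals preserves $F$-linearity and complementarity, and it sends $X_A$ to $X_{A^\perp}$. The second part follows.
\end{proof}

\section{Diffuse Families of Linear Maps}\label{sec:diff}

In this section we study arbitrary subsets of $X$. A set of linear maps takes few values if all its members agree modulo a small subspace of $V$. We show that concentration of this kind is essentially the only obstruction to taking many values.

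\begin{definition}
A \textbf{$t$-cylinder} is a set of the form
\[
\{c\in X\mid \psi_i\circ c=\lambda_i \mbox{ for } 1\le i\le t\},
\]
where $\psi_1,\dots,\psi_t\in V^*$ are linearly independent and $\lambda_1,\dots,\lambda_t\in U^*$. A non-empty set $\mW\subseteq X$ is \textbf{$(t,\eta)$-diffuse} if every $t$-cylinder contains at most $q^{-\eta tm}|\mW|$ of its elements.
\end{definition}

For $\ba=(a_1,\dots,a_\sigma)\in U^\sigma$ we write $c(\ba):=(c(a_1),\dots,c(a_\sigma))$ and $\mW(\ba):=\{c(\ba)\mid c\in\mW\}\subseteq V^\sigma$.

\begin{theorem}\label{th:exp}
Let $0<\eta\le1$, and set $R_0:=\lceil64/\eta\rceil$ and $K:=2^{R_0+6}R_0$. Let $\sigma\ge2$ and $t$ be integers with $K\sigma\le t\le m/\sigma$, and set $L:=K\lceil\log\sigma\rceil$. If $\mW\subseteq X$ is $(t,\eta)$-diffuse, then
\[
|\mW(\ba)|\ge q^{(\sigma-7L)m}
\]
for all $\ba\in U^\sigma$ outside a subset of proportion at most $q^{-3m}$.
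\end{theorem}

The proof examines how the graphs of the maps in $\mW$ can meet a small subset of $U\times V$.

\begin{notation}
Let $H:=U\times V$. For $c\in X$ let $G_c:=\{(a,c(a))\mid a\in U\}\le H$. For $\Gamma\subseteq H$ and $z\in H$ let $\Gamma_z:=\Gamma\cap(\Gamma-z)$. We define
\[
\mu(\Gamma):=\frac{|\Gamma|}{|H|},\qquad \beta_c(\Gamma):=\frac{|\Gamma\cap G_c|}{|G_c|},\qquad \rho_c(\Gamma):=\frac1{|G_c|}\sum_{z\in G_c}\frac{|\Gamma_z|}{|\Gamma|},
\]
the last quantity only for $\Gamma\neq\emptyset$. Note that
\begin{equation}\label{eq:mubeta}
\mu(\Gamma)\ge q^{-m}\beta_c(\Gamma).
\end{equation}
\end{notation}

We first show that $\rho_c(\Gamma)$ is small for most $c\in\mW$.

\begin{lemma}\label{lem:heavy}
Let $\mW$ be $(t,\eta)$-diffuse, let $e$ be a real number, and let $\Gamma\subseteq H$ be a non-empty set with $\mu(\Gamma)\le q^{-e-t}$. Then the proportion of $c\in\mW$ with $\rho_c(\Gamma)\ge q^{-e}$ is at most $q^{t(e+1-\eta m)}$.
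\end{lemma}

\begin{proof}
Fix a non-trivial additive character $\chi$ of $\F_q$, and for $\xi\in H^*$ let
\[
\pi(\xi):=\frac1{|\Gamma|\,|H|}\,\Big|\sum_{x\in\Gamma}\chi(\xi(x))\Big|^2 .
\]
Orthogonality of characters gives $\sum_\xi\pi(\xi)\chi(\xi(z))=|\Gamma_z|/|\Gamma|$ for all $z\in H$. Taking $z=0$ shows that $\pi$ is a probability distribution. Averaging over $z\in G_c$ shows that $\rho_c(\Gamma)=\pi(G_c^\perp)$, where
\[
G_c^\perp=\{(-\psi\circ c,\psi)\mid\psi\in V^*\}\le U^*\times V^*=H^*.
\]
Moreover $\pi(\xi)\le\mu(\Gamma)$ for all $\xi$, so a subspace of $H^*$ of dimension less than $t$ has mass at most $q^{-e}/2$.

Choose $\xi_1,\dots,\xi_t$ independently according to $\pi$, and independently choose $c$ uniformly in $\mW$. Consider the event that the $\xi_i$ are linearly independent and all lie in $G_c^\perp$. For fixed $\xi_1,\dots,\xi_t$, the maps $c\in X$ for which this happens form a $t$-cylinder or the empty set, because the projection $G_c^\perp\to V^*$ is injective. So the event has probability at most $q^{-\eta tm}$. For a fixed $c$ with $\rho_c(\Gamma)\ge q^{-e}$, it has probability at least $(q^{-e}/2)^t\ge q^{-t(e+1)}$. Comparing the two estimates proves the lemma.
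\end{proof}

When $\rho_c(\Gamma)$ is small, we can shrink $\Gamma$ and still retain part of the graph of $c$.

\begin{lemma}\label{lem:shrink}
Suppose that $\beta_c(\Gamma)\ge q^{1-b}$ and $\rho_c(\Gamma)<q^{-e}$. Then there exists $z\in H$ with
\[
\beta_c(\Gamma_z)\ge q^{1-2b}\qquad\mbox{and}\qquad\mu(\Gamma_z)\le q^{b-e}\mu(\Gamma).
\]
\end{lemma}

\begin{proof}
Let $\beta:=\beta_c(\Gamma)$. As $z$ ranges over the group $G_c$, the quantity $\beta_c(\Gamma_z)$ has average $\beta^2$ and never exceeds $\beta$. Hence $\beta_c(\Gamma_z)\ge\beta^2/2\ge q^{1-2b}$ for a proportion at least $\beta/2$ of the $z\in G_c$. Since $\rho_c(\Gamma)<q^{-e}$, one of these satisfies $|\Gamma_z|/|\Gamma|\le2q^{-e}/\beta\le q^{b-e}$.
\end{proof}

By~\eqref{eq:mubeta}, the shrinking cannot go on for long. This gives the following estimate.

\begin{proposition}\label{prop:one}
Assume the hypotheses of Theorem~\ref{th:exp}. Let $b\ge m/\sigma$ be a real number, and let $\Gamma\subseteq H$ satisfy $\mu(\Gamma)\le q^{-Lb}$. Then the proportion of $c\in\mW$ with $\beta_c(\Gamma)\ge q^{1-b}$ is at most $q^{-3\sigma m}$.
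\end{proposition}

\begin{proof}
We may assume that such a map $c$ exists. Then $Lb\le m+b$ by~\eqref{eq:mubeta}, so $b\le2m/L$. Let $b_i:=2^ib$, and let $j\ge0$ be the least integer with $Lb_j\ge\eta m/4$. Since $b\ge m/\sigma$, we have $j\le\lceil\log\sigma\rceil\le L/2$. We also have $b_j\le2m/L$: for $j=0$ this was just shown, and for $j>0$ it follows from the minimality of $j$. Let $R:=j+R_0\le R_0\sigma$, and define
\[
\gamma_0:=Lb,\qquad\gamma_{i+1}:=\gamma_i+e_i-b_i,\qquad\mbox{where}\quad e_i:=\begin{cases}\gamma_i-b_i&\mbox{if }0\le i<j,\\ \eta m/16&\mbox{if }j\le i<R.\end{cases}
\]
We check that
\begin{equation}\label{eq:seq}
e_i\le\min\{\gamma_i-t,\ \eta m/4\}\ \mbox{ for all } i<R,\qquad\mbox{and}\qquad\gamma_R>m+b_R.
\end{equation}
Note that $b_i\ge m/\sigma\ge t$ for all $i$. By induction, $\gamma_i=(L-i)b_i$ for $i\le j$. This gives the bound on $e_i$ for $i<j$, and it shows that $\gamma_j\ge\eta m/8$. For $j\le i\le R$ we have $b_i\le2^{R_0+1}m/K\le\eta m/32$. So from index $j$ onwards $\gamma_i$ increases by at least $\eta m/32$ at each step. Hence $e_i\le\gamma_i-b_i$ for $j\le i<R$, and $\gamma_R\ge R_0\eta m/32\ge2m>m+b_R$. This proves~\eqref{eq:seq}.

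Define families of sets by $\mG_0:=\{\Gamma\}$ and $\mG_{i+1}:=\{\Delta_z\mid\Delta\in\mG_i,\ z\in H\}$. They do not depend on $c$, and $|\mG_i|\le q^{2mi}$. Call $c\in\mW$ \emph{exceptional} if, for some $i<R$, there is a non-empty $\Delta\in\mG_i$ with $\mu(\Delta)\le q^{-\gamma_i}$ and $\rho_c(\Delta)\ge q^{-e_i}$. The hypotheses give $\eta m\ge\eta t\ge10R_0\sigma$. By Lemma~\ref{lem:heavy} and~\eqref{eq:seq}, the proportion of exceptional maps is at most
\[
q^{2mR}\,q^{t(1-3\eta m/4)}\le q^{2R_0\sigma m-\eta tm/2}\le q^{-3\sigma m}.
\]
Suppose that $c$ is not exceptional and that $\beta_c(\Gamma)\ge q^{1-b}$. Applying Lemma~\ref{lem:shrink} repeatedly, we find for each $i\le R$ a set $\Delta\in\mG_i$ with $\beta_c(\Delta)\ge q^{1-b_i}$ and $\mu(\Delta)\le q^{-\gamma_i}$. For $i=R$ this contradicts~\eqref{eq:mubeta} and~\eqref{eq:seq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
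For tuples $\ba'\in U^i$ and $\bv'\in V^i$, let $\mW[\ba',\bv']:=\{c\in\mW\mid c(\ba')=\bv'\}$. For $0\le i<\sigma$, $\ba'\in U^i$, $\bv'\in\mW(\ba')$ and $x\in\{1,\dots,\sigma\}$, define
\[
\Gamma(\ba',\bv',x):=\big\{(a,v)\in H\ \big|\ |\mW[(\ba',a),(\bv',v)]|\ge q^{-m+xLm/\sigma}\,|\mW[\ba',\bv']|\big\}.
\]
For each $a$, at most $q^{m-xLm/\sigma}$ values $v$ qualify, so $\mu(\Gamma(\ba',\bv',x))\le q^{-xLm/\sigma}$. These sets decrease as $x$ grows, and they are empty for $x=\sigma$. There are at most $\sigma q^{2\sigma m}$ triples $(\ba',\bv',x)$. We apply Proposition~\ref{prop:one} to each of them with $b=xm/\sigma$. Since $\sigma q^{-\sigma m}\le1/2$, there is a subset $\mW^*\subseteq\mW$ with $|\mW^*|\ge|\mW|/2$ such that
\begin{equation}\label{eq:star}
\beta_c(\Gamma(\ba',\bv',x))<q^{1-xm/\sigma}\qquad\mbox{for all } c\in\mW^*\mbox{ and all triples }(\ba',\bv',x).
\end{equation}

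Fix $c\in\mW^*$, and let $\ba\in U^\sigma$ be uniformly random. Write $\ba_{<i}:=(a_1,\dots,a_{i-1})$. Let $x_i$ be the largest $x$ with $(a_i,c(a_i))\in\Gamma(\ba_{<i},c(\ba_{<i}),x)$, and let $x_i:=0$ if there is none. By~\eqref{eq:star},
\[
\Pro[x_i\ge y\mid\ba_{<i}]\le q^{1-ym/\sigma}\qquad\mbox{for all integers }y\ge0.
\]
If $\sum_ix_i\ge5\sigma$, then there are integers $0\le y_i\le x_i$ with sum $5\sigma$. There are at most $2^{6\sigma}$ tuples of $\sigma$ non-negative integers with this sum. As $7\sigma\le m$, we get
\[
\Pro\Big[\sum_ix_i\ge5\sigma\Big]\le2^{6\sigma}q^{\sigma-5m}\le q^{-4m}.
\]
If instead $\sum_ix_i<5\sigma$, then the maximality of the $x_i$ gives
\begin{equation}\label{eq:fibre}
\frac{|\mW[\ba,c(\ba)]|}{|\mW|}\le\prod_{i=1}^\sigma q^{-m+(x_i+1)Lm/\sigma}\le q^{-(\sigma-6L)m}.
\end{equation}
By Markov's inequality, outside a set of tuples $\ba$ of proportion at most $2q^{-4m}\le q^{-3m}$, the bound~\eqref{eq:fibre} holds for at least half of the maps in $\mW^*$. For such a tuple, $|\mW(\ba)|\ge q^{(\sigma-6L)m}/4\ge q^{(\sigma-7L)m}$.
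\end{proof}

\section{Minimum-Weight Codewords Are Diffuse}\label{sec:minwt}

We now produce diffuse families inside an MRD code. This is the step that requires the matrices to be nearly square.

\begin{notation}
In this section $\mC\in\mF'$ is a fixed MRD code, $0<\eps\le1$, and $m\le(2-\eps)r$. In particular,
\begin{equation}\label{eq:gap}
2r-m\ge\eps r\ge\eps m/2.
\end{equation}
For $J\le U$ we let $\mC_J:=\{c\in\mC\mid c(J)=0\}$. Given a $t$-cylinder $Z$, a $(k-1)$-dimensional subspace $I\le U$ is called \textbf{$Z$-special} if it is the kernel of a codeword that lies in $Z$.
\end{notation}

\begin{lemma}\label{lem:link}
Let $4/\eps\le t\le k$, let $Z$ be a $t$-cylinder, and let $J\le U$ have dimension at most $k-t$. Among the $(k-1)$-dimensional subspaces of $U$ containing $J$, the proportion of $Z$-special ones is at most $q^{-\eps tm/4}$.
\end{lemma}

\begin{proof}
By averaging over the $(k-t)$-dimensional subspaces that contain $J$, we may assume that $\dim J=k-t$. Then $\dim(U/J)=r+t$, and $|\mC_J|=q^{tm}$ by Lemma~\ref{lem:info}. Let $\psi_1,\dots,\psi_t\in V^*$ be the functionals defining $Z$. We show that the linear map
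\[
\mC_J\to((U/J)^*)^t,\qquad c\mapsto(\psi_1\circ c,\dots,\psi_t\circ c),
\]
is surjective. If it is not, then there are $u_1,\dots,u_t\in U$, not all in $J$, with $\sum_i\psi_i(c(u_i))=0$ for all $c\in\mC_J$. Say $u_1\notin J$. Choose a $k$-dimensional subspace $A$ containing $J$ and all the $u_i$. Choose $\lambda\in A^*$ with $\lambda(J)=0$ and $\lambda(u_1)=1$, and choose $v\in V$ with $\psi_1(v)=1$ and $\psi_i(v)=0$ for $i>1$. By Lemma~\ref{lem:info}, some codeword $c$ satisfies $c(a)=\lambda(a)v$ for all $a\in A$. Then $c\in\mC_J$ and $\sum_i\psi_i(c(u_i))=1$, a contradiction.

It follows that $|\mC_J\cap Z|\le q^{t(m-r-t)}$, and this bounds the number of $Z$-special subspaces containing $J$. There are at least $q^{(t-1)(r+1)}$ subspaces of dimension $k-1$ containing $J$. By~\eqref{eq:gap}, the proportion is at most $q^{r-t(2r-m)}\le q^{m-\eps tm/2}\le q^{-\eps tm/4}$.
\end{proof}

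In the next section we will only have access to codewords whose kernels lie in a small interval of the subspace lattice. We therefore need a version of Lemma~\ref{lem:link} for such an interval that holds for all cylinders at once.

\begin{notation}\label{not:W}
Let $B\le S\le U$ with $\dim B\le k-1\le\dim S$. We denote by $\mI(B,S)$ the set of $(k-1)$-dimensional subspaces $I$ with $B\le I\le S$. Let $u\in U\setminus S$ and $w\in V\setminus\{0\}$. By Lemma~\ref{lem:info}, for each $I\in\mI(B,S)$ there is a unique $c\in\mC_I$ with $c(u)=w$, and its kernel is exactly $I$. We denote the set of these codewords by $\mW_{B,S,u,w}$. It is in bijection with $\mI(B,S)$.
\end{notation}

\begin{proposition}\label{prop:window}
Let $\nu:=\lceil30/\eps\rceil$, and let $t,s,h$ be integers with
\begin{equation}\label{eq:params}
t\ge4/\eps,\qquad2t\le s\le k-1,\qquad2\nu s\le h\le r,\qquad sh\ge tm.
\end{equation}
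Fix $B\le U$ of dimension $k-1-s$, and let $S$ be a uniformly random subspace of dimension $k-1+h$ containing $B$. Then, with probability at least $1-q^{-tm}$, the set $\mW_{B,S,u,w}$ is $(t,\eps/8)$-diffuse for all $u\in U\setminus S$ and all $w\in V\setminus\{0\}$.
\end{proposition}

\begin{proof}
Fix a $t$-cylinder $Z$. Let $p:=q^{-\eps tm/4}$, and let $f(S)$ be the proportion of $Z$-special subspaces in $\mI(B,S)$. Given $S$, choose $I_1,\dots,I_\nu$ independently and uniformly in $\mI(B,S)$. The expectation of $f(S)^\nu$ is the probability that all of them are $Z$-special.

Fix $i\le\nu$ and condition on $I_1,\dots,I_{i-1}$. Let $P:=B+I_1+\dots+I_{i-1}$ and $J:=I_i\cap P$. Then $\dim(P/B)\le\nu s\le h/2$. We distinguish two cases.

If $\dim J>k-t$, then $I_i/B$ contains a subspace of $P/B$ of dimension $j:=\lceil s/2\rceil$. There are at most $q^{jh/2}$ such subspaces. Once $S$ is also given, $I_i/B$ is a uniformly random subspace of codimension $h$ in $S/B$. By Lemma~\ref{lem:random}, this case therefore has probability at most $q^{jh/2-jh}\le q^{-sh/4}\le p$.

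Now condition on a value of $J$ with $\dim J\le k-t$, but not on $S$. The conditional distribution of $I_i$ is invariant under the automorphisms of $U$ that fix $P$ pointwise. Hence it is uniform on the $(k-1)$-dimensional subspaces $I\le U$ with $I\cap P=J$. By Lemma~\ref{lem:random}, these make up more than a quarter of the $(k-1)$-dimensional subspaces containing $J$. So $I_i$ is $Z$-special with probability at most $4p$, by Lemma~\ref{lem:link}.

Thus, whatever $I_1,\dots,I_{i-1}$ are, $I_i$ is $Z$-special with probability at most $5p$. The expectation of $f(S)^\nu$ is then at most $(5p)^\nu$. From~\eqref{eq:params} we get $\eps tm\ge4h\ge120$, so $5\le q^{\eps tm/40}$. Markov's inequality gives
\[
\Pro\big[f(S)>q^{-\eps tm/8}\big]\le\big(5q^{-\eps tm/8}\big)^\nu\le q^{-\nu\eps tm/10}\le q^{-3tm}.
\]
There are at most $q^{2tm}$ choices for $Z$. So with probability at least $1-q^{-tm}$ we have $f(S)\le q^{-\eps tm/8}$ for all of them. The kernel of an element of $\mW_{B,S,u,w}\cap Z$ is $Z$-special, and the result follows.
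\end{proof}

\section{The Density of Nearly Square MRD Codes}\label{sec:main}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
For every $0<\eps\le1$ there is a constant $C_\eps$, independent of $q$, $\ell$, $k$, $n$ and $m$, such that
\[
\alpha\le C_\eps\,\kappa^{-1/3}\log\kappa\qquad\mbox{whenever }\kappa\ge2\mbox{ and }n\le m\le(2-\eps)(n-\kappa).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:info} we may assume that $k\le r$, so that $\kappa=k$ and $m\le(2-\eps)r$. Since $\alpha\le1$, we may also assume that $k$ is large in terms of $\eps$. Let $K$ be the constant of Theorem~\ref{th:exp} for $\eta=\eps/8$, and let $\nu:=\lceil30/\eps\rceil$. Set
\[
\sigma:=\lfloor k^{1/3}\rfloor,\qquad t:=K\sigma,\qquad L:=K\lceil\log\sigma\rceil,\qquad h:=\lceil(K+6\nu)\,m\,k^{-1/3}\rceil .
\]
Let $k_1$ be the least integer with $k_1\ge k^{2/3}$ such that $\sigma$ divides $k-k_1$, and set
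\[
s:=k_1+\sigma-1,\qquad r_1:=h+\sigma-1,\qquad N:=\sigma m/\ell,\qquad N_0:=(7L+3)m/\ell .
\]
Then $k^{2/3}\le s\le3k^{2/3}$, which gives $2\nu s\le h$ and $sh\ge tm$. Recall that $k\le m\le2r$. For $k$ large the remaining conditions in~\eqref{eq:params} hold as well, and moreover $\sigma\ge2$, $t\le m/\sigma$, $r_1<r$ and $N_0<N$.

Split $\{k_1+1,\dots,k\}$ into \emph{blocks} of $\sigma$ consecutive integers. A \emph{cell} is a pair $(D,j)$, where $D$ is a block and $r_1<j\le r$. There are at most $kr/\sigma$ cells. A \emph{frame} consists of an ordered basis $(a_1,\dots,a_k,u_1,\dots,u_r)$ of $U$ and an ordered $F$-basis $(z_1,\dots,z_N)$ of $V^\sigma$. Given a frame, let $E_i$ be the $F$-span of $z_1,\dots,z_i$. For a block $D$, let $\ba_D:=(a_i)_{i\in D}\in U^\sigma$ and
\[
B_D:=\langle a_i\mid i>k_1,\ i\notin D\rangle,\qquad S_D:=\langle a_i\mid i\notin D\rangle+\langle u_1,\dots,u_{r_1}\rangle .
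\]
Note that $\dim B_D=k-1-s$ and $\dim S_D=k-1+h$.

We call the frame \emph{good} for $\mC\in\mF'$ if, in the terminology of Notation~\ref{not:W},
\begin{equation}\label{eq:good}
\mW_{B_D,S_D,u_j,w}(\ba_D)\cap(z_{i+1}+E_i)\neq\emptyset
\end{equation}
for every cell $(D,j)$, every $w\in V\setminus\{0\}$, and every $i$ with $N_0\le i<N$.

\begin{claim}\label{claimA}
For every $\mC\in\mF'$, a uniformly random frame is good with probability at least $1/2$.
\end{claim}

\begin{clproof}
Fix a cell $(D,j)$, and write $\mW_w:=\mW_{B_D,S_D,u_j,w}$. By Proposition~\ref{prop:window}, all the sets $\mW_w$ are $(t,\eps/8)$-diffuse, except with probability at most $q^{-2m}$.

Condition on $B_D$, $S_D$ and $u_j$, and suppose that these sets are diffuse. The tuple $\ba_D$ is uniform among the tuples that are linearly independent modulo $S_D+\langle u_j\rangle$. By Lemma~\ref{lem:random}, such tuples make up more than a quarter of $U^\sigma$. By Theorem~\ref{th:exp} and a union bound over $w$, except with probability at most $4q^{-2m}$ we have
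\begin{equation}\label{eq:large}
|\mW_w(\ba_D)|\ge q^{-7Lm}\,|V^\sigma|\qquad\mbox{for all }w\neq0.
\end{equation}

Now condition on the basis of $U$, suppose that~\eqref{eq:large} holds, and fix $w$. Let $E$ be a uniformly random affine $F$-subspace of $V^\sigma$ of $F$-dimension $i<N$. The affine group is $2$-transitive, so the events that two distinct points lie in $E$ are negatively correlated. Hence the variance of $|E\cap\mW_w(\ba_D)|$ is at most its mean, and the mean is at least $q^{\ell i-7Lm}$. By Chebyshev's inequality, the intersection is empty with probability at most $q^{7Lm-\ell i}$. The affine space $z_{i+1}+E_i$ is distributed as $E$ conditioned on $0\notin E$, an event of probability at least $1/2$. So~\eqref{eq:good} fails for some $w$ and some $i$ with probability at most
\[
q^m\sum_{i\ge N_0}2q^{7Lm-\ell i}\le4q^{-2m}.
\]
Summing over the cells, the frame fails to be good with probability at most $9m^2q^{-2m}\le1/2$.
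\end{clproof}

By Claim~\ref{claimA} and averaging, some frame is good for at least half of the codes in $\mF'$. We fix such a frame. By Lemma~\ref{lem:info}, for each $\mC\in\mF'$ there are unique $F$-linear maps $M_{ij}:V\to V$ such that
\[
\mC=\Big\{c\in X\ \Big|\ c(u_j)=\sum_{i=1}^kM_{ij}(c(a_i))\ \mbox{ for }1\le j\le r\Big\}.
\]
These maps form the systematic generator matrix of $\mC$. For a cell $(D,j)$, define $M_{D,j}:V^\sigma\to V$ by $(v_i)_{i\in D}\mapsto\sum_{i\in D}M_{ij}(v_i)$. The \emph{fingerprint} of $\mC$ consists of
\begin{enumerate}
\item the maps $M_{ij}$ with $i\le k_1$ or $j\le r_1$, and
\item the restriction of $M_{D,j}$ to $E_{N_0}$, for every cell $(D,j)$.
\end{enumerate}

\begin{claim}\label{claimB}
If the frame is good for $\mC\in\mF'$, then no other code in $\mF'$ has the same fingerprint as $\mC$.
\end{claim}

\begin{clproof}
Suppose that $\mC'\in\mF'$, with maps $M'_{ij}$, differs from $\mC$ and has the same fingerprint. Then $Y:=M_{D,j}-M'_{D,j}$ is non-zero for some cell $(D,j)$. Let $p\ge0$ be the least integer with $w:=Y(z_{p+1})\neq0$. Then $p\ge N_0$, and $Y$ takes the constant value $w$ on $z_{p+1}+E_p$. By~\eqref{eq:good}, there is a codeword $c\in\mC$ whose kernel $I$ lies in $\mI(B_D,S_D)$, and which satisfies
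\[
c(u_j)=w\qquad\mbox{and}\qquad Y(c(\ba_D))=w.
\]
Let $c'\in\mC'$ be the codeword that agrees with $c$ on $a_1,\dots,a_k$. It is non-zero, because $c$ is. Since the fingerprints agree, $c'$ also agrees with $c$ on $u_1,\dots,u_{r_1}$, and therefore on $S_D$. In particular $c'(I)=0$. Next,
\[
c(u_j)-c'(u_j)=\sum_{i=1}^k(M_{ij}-M'_{ij})(c(a_i)).
\]
The terms with $i\le k_1$ vanish because the fingerprints agree. The terms with $i>k_1$ and $i\notin D$ vanish because $a_i\in B_D\le I$. So the sum equals $Y(c(\ba_D))=w$, and $c'(u_j)=0$. The non-zero codeword $c'$ thus vanishes on the $k$-dimensional space $I+\langle u_j\rangle$. This is impossible, as $\mC'$ is MRD.
\end{clproof}

It remains to count fingerprints. There are $q^{m^2/\ell}$ maps $V\to V$ and $q^{(7L+3)m^2/\ell}$ maps $E_{N_0}\to V$ that are $F$-linear. By Claim~\ref{claimB} and the choice of the frame,
\[
\log_q|\mF'|\le1+\frac{m^2}{\ell}\Big(k_1r+kr_1+(7L+3)\frac{kr}{\sigma}\Big).
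\]
Using~\eqref{eq:total} we obtain
\[
\alpha\le\frac1k+\frac{k_1}{k}+\frac{r_1}{r}+\frac{7L+3}{\sigma}.
\]
Each term is $O(k^{-1/3}\log k)$, with an implied constant that depends only on $\eps$.
\end{proof}

Combining Theorem~\ref{main} with~\eqref{eq:total} and the existence of MRD codes, we get bounds on the density whose exponents agree to first order.

\begin{corollary}\label{cor:dens}
Under the hypotheses of Theorem~\ref{main}, for every prime power $q$ we have
\[
\tfrac14\,q^{-m^2k(n-k)/\ell}\ \le\ \delta\ \le\ q^{-(1-C_\eps\kappa^{-1/3}\log\kappa)\,m^2k(n-k)/\ell}.
\]
\end{corollary}

For square matrices the hypothesis says that $\kappa/n$ is bounded away from $1/2$.

\begin{corollary}\label{cor:square}
Let $m=n\to+\infty$ and $k/n\to\tau$, where $0<\tau<1$ and $\tau\neq1/2$. Then, uniformly in $q$, the density of the $\F_q$-linear MRD codes is $q^{-(\tau(1-\tau)+o(1))\,n^4}$, and the density of the $\F_{q^n}$-linear MRD codes is $q^{-(\tau(1-\tau)+o(1))\,n^3}$.
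\end{corollary}

\section{A Threshold at $m=2n$}\label{sec:thr}

We show that the constant $2$ in Theorem~\ref{main} cannot be increased. Once $m\ge2n$, two MRD codes can be placed side by side and glued along an arbitrary linear map. The construction is elementary, and we claim no novelty for it.

\begin{proposition}\label{prop:lower}
If $\ell=1$ and $m\ge2n$, then $\alpha\ge1/4-1/m^2$.
\end{proposition}

\begin{proof}
Write $V=V_1\oplus V_2$, where $V_1$ and $V_2$ have dimensions $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$. Both are at least $n$, so there are MRD codes $\mC_i\le\Hom(U,V_i)$ of dimension $m_ik$. Let $E$ be a complement of $\mC_1$ in $\Hom(U,V_1)$. For a linear map $f:\mC_2\to E$, define
\[
\mC(f):=\{(c_1+f(c_2),\,c_2)\mid c_1\in\mC_1,\ c_2\in\mC_2\}\in\mF .
\]
The kernel of a non-zero codeword is contained in $\ker(c_2)$ if $c_2\neq0$, and it equals $\ker(c_1)$ if $c_2=0$. Hence $\mC(f)$ is MRD. Distinct maps $f$ give distinct codes, so $|\mF'|\ge q^{m_1m_2kr}$. By~\eqref{eq:total},
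\[
\alpha\ge\frac{(m^2-1)kr}{4(m^2kr+2)}\ge\frac14-\frac1{m^2}.\qedhere
\]
\end{proof}

Together with Theorem~\ref{main}, this gives the following.

\begin{corollary}
Let $\ell=1$, and suppose that $\kappa\to+\infty$, $\kappa/n\to0$ and $m/n\to\lambda$. Then, uniformly in $q$,
\[
\lim\alpha=0\ \mbox{ if }\lambda<2,\qquad\mbox{and}\qquad\liminf\alpha\ge1/4\ \mbox{ if }\lambda>2.
\]
\end{corollary}

\begin{remark}\label{rem:open}
Our results leave two ranges undecided. The first is $2(n-\kappa)\le m<2n$, which includes square matrices of rate $1/2$. There the inequality~\eqref{eq:gap} fails, and the proof of Lemma~\ref{lem:link} does not give the saving that we need. The second is the range of small $\kappa$, where Theorem~\ref{main} is trivial. It includes the case $k=1$, $m=n$, which is the problem of counting finite semifields~\cite{GRSZ}. We also do not claim that the rate of decay $\kappa^{-1/3}\log\kappa$ is optimal.
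\end{remark}

\section{MRD Codes Are Sparse Among Maximal Codes}\label{sec:max}

It was shown in~\cite{BR} that, for fixed $n$ and sufficiently large $m$, every maximal $\F_{q^m}$-linear code is MRD. Theorem~\ref{main} implies that square matrix codes behave in the opposite way.

\begin{definition}
A code is \textbf{$d$-maximal} if it has minimum distance at least $d$ and is not properly contained in another code of minimum distance at least $d$.
\end{definition}

A code of minimum distance at least $n-k+1$ has at most $q^{mk}$ elements, so every code in $\mF'$ is $(n-k+1)$-maximal.

\begin{corollary}
Let $\ell=1$, $m=n\to+\infty$ and $k/n\to\tau$, where $0<\tau<1$ and $\tau\neq1/2$. Let $d:=n-k+1$. Then, uniformly in $q$, each of the following proportions is at most $q^{-(\tau^2(1-\tau)+o(1))\,n^4}$:
\begin{enumerate}
\item the proportion of $d$-maximal codes that belong to $\mF'$;
\item the proportion of codes of dimension $k^2-3$ and minimum distance at least $d$ that are contained in a member of $\mF'$.
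\end{enumerate}
\end{corollary}

\begin{proof}
Let $E$ be a uniformly random code of dimension $g:=k^2-3$. A map of rank less than $d$ vanishes on a $k$-dimensional subspace of $U$, so there are at most $4q^{kr+nr}=4q^{n^2-k^2}$ such maps. By Lemma~\ref{lem:random}, each non-zero one lies in $E$ with probability at most $q^{g-n^2}$. Hence $E$ has minimum distance at least $d$ with probability at least $1-4q^{-3}\ge1/2$, and in that case it is contained in a $d$-maximal code.

A fixed $d$-maximal code has dimension at most $nk$. By Lemma~\ref{lem:random} it contains $E$ with probability at most $q^{-gnr}$. So there are at least $q^{gnr}/2$ codes that are $d$-maximal, and $E$ lies in a member of $\mF'$ with probability at most $|\mF'|\,q^{-gnr}$. Both proportions are therefore at most $2\,|\mF'|\,q^{-gnr}$. Finally, $gnr=(\tau^2(1-\tau)+o(1))\,n^4$, and $|\mF'|=q^{o(n^4)}$ by Theorem~\ref{main}.
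\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021).

\bibitem{AGL} J.~Antrobus, H.~Gluesing-Luerssen, \emph{Maximal Ferrers diagram codes: constructions and genericity considerations}, IEEE Trans. Inform. Theory 65 (2019).

\bibitem{ADKL} S.~Asgarli, L.~Duan, N.~Kaplan, K.-W.~Lai, \emph{A geometric approach to the density of rank-metric codes}, arXiv:2609.21189.

\bibitem{BMS} J.~Balogh, R.~Morris, W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015).

\bibitem{BRN} K.~Bhowmick, O.~Roche-Newton, \emph{Counting arcs in $\F_q^2$}, arXiv:2209.03064.

\bibitem{BR} E.~Byrne, A.~Ravagnani, \emph{Partition-balanced families of codes and asymptotic enumeration in coding theory}, J. Combin. Theory Ser. A 171 (2020), arXiv:1805.02049.

\bibitem{CLNZ} Y.~Chen, X.~Liu, J.~Nie, J.~Zeng, \emph{Random Tur\'an and counting results for general position sets over finite fields}, arXiv:2309.07744.

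\bibitem{del} P.~Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A 25 (1978).

\bibitem{EKL} D.~Ellis, G.~Kindler, N.~Lifshitz, \emph{An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games}, Proc. 55th ACM Symposium on Theory of Computing (2023).

\bibitem{gabid} E.~M.~Gabidulin, \emph{Theory of codes with maximum rank distance}, Problems Inform. Transmission 21 (1985).

\bibitem{GL} H.~Gluesing-Luerssen, \emph{On the sparseness of certain MRD codes}, arXiv:1906.11691.

\bibitem{GHRW} A.~Gruica, A.-L.~Horlemann, A.~Ravagnani, N.~Willenborg, \emph{Densities of codes of various linearity degrees in translation-invariant metric spaces}, arXiv:2208.10573.

\bibitem{GR} A.~Gruica, A.~Ravagnani, \emph{Common complements of linear subspaces and the sparseness of MRD codes}, SIAM J. Appl. Algebra Geom. 6 (2022), arXiv:2011.02993.

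\bibitem{GRSZ} A.~Gruica, A.~Ravagnani, J.~Sheekey, F.~Zullo, \emph{Rank-metric codes, semifields, and the average critical problem}, SIAM J. Discrete Math. 37 (2023), arXiv:2201.07193.

\bibitem{KK} N.~H.~Katz, P.~Koester, \emph{On additive doubling and energy}, SIAM J. Discrete Math. 24 (2010).

\bibitem{KW} D.~J.~Kleitman, K.~J.~Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. 41 (1982).

\bibitem{Nen} R.~Nenadov, \emph{The number of arcs in $\F_q^2$ of a given cardinality}, arXiv:2410.21818.

\bibitem{NTRR} A.~Neri, A.-L.~Horlemann-Trautmann, T.~Randrianarisoa, J.~Rosenthal, \emph{On the genericity of maximum rank distance and Gabidulin codes}, Des. Codes Cryptogr. 86 (2018).

\bibitem{NZ} N.~Nisan, D.~Zuckerman, \emph{Randomness is linear in space}, J. Comput. System Sci. 52 (1996).

\bibitem{roth} R.~M.~Roth, \emph{Maximum-rank array codes and their application to crisscross error correction}, IEEE Trans. Inform. Theory 37 (1991).

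\bibitem{ST} D.~Saxton, A.~Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015).

\bibitem{sheekey} J.~Sheekey, \emph{A new family of linear maximum rank distance codes}, Adv. Math. Commun. 10 (2016).

\end{thebibliography}

\end{document}
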